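\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{sparseagain}{Theorem~\ref{thm:sparse}}

\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator*{\argmin}{arg\,min}

\newcommand{\sparsestatement}{%
Fix $\eps>0$, $0\le\eta\le\eta_0-\eps$, $k\ge1$ and $\alpha\ge4$, and put $s=\min(\alpha^2k,n)$. Suppose that $m\ge\frac{50}{\eps^2}\,s\log\frac{en}{s}$. With probability at least $1-e^{-\eps^2m/32}$ over $X$, the following holds simultaneously for all $k$-sparse $w^*$, all $\eta m$-sparse $\zeta$, all $d$ and all $\lambda\ge\norm{w^*}_1$: every solution $\wh w$ of~\eqref{eq:program} obeys
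\[
\norm{\wh w-w^*}_2\le\frac{4\norm{d}_1}{\eps m}+\frac{2(\lambda-\norm{w^*}_1)}{\alpha\sqrt k}.
\]}

\title{A Short Proof that L1 Regression Tolerates\\ Adversarial Sparse Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Karmalkar and Price showed that L1 regression recovers a $k$-sparse vector in $\R^n$ from $O(k\log\frac nk)$ Gaussian measurements, even when an adversary rewrites any fraction $\eta<\eta_0\approx0.239$ of the responses and adds dense noise to the rest. We give a short, self-contained proof of their theorem.

The idea is to bound the effect of the corruptions by the sum of one fixed tent-shaped function over the measurements. The mean of this function is proportional to $\eta_0$, and one exponential moment controls the sum in all directions at once. The proof needs no quantile estimates, nets or shelling, and it quotes no concentration or comparison theorem. It also gives explicit constants, and lowers the dependence of the sample size on the gap $\eps=\eta_0-\eta$ from $\eps^{-4}$ to $\eps^{-2}$.
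\end{abstract}

\section{Introduction}

Compressed sensing aims to recover a sparse vector from far fewer linear measurements than it has coordinates. Estimators built on least squares fail at this task once a few measurements are grossly wrong. An old remedy is to measure the residual in the $\ell_1$ norm, and for Gaussian measurements it is known exactly what fraction of wrong responses this remedy survives. Our purpose is to give an elementary proof of that guarantee.

Throughout, $X\in\R^{m\times n}$ has independent $N(0,1)$ entries, and we observe
\[
y=Xw^*+\zeta+d .
\]
The signal $w^*$ has at most $k$ nonzero entries, the corruption $\zeta$ has at most $\eta m$ nonzero entries of any size, and $d$ is unrestricted. All three may depend on $X$. The estimator is
\begin{equation}\label{eq:program}
\wh w\in\argmin_{\norm{w}_1\le\lambda}\norm{y-Xw}_1 .
\end{equation}
Let $\eta_0\approx0.239$ be the probability that a standard normal variable exceeds $\sqrt{2\log2}$ in absolute value. We prove the main theorem of Karmalkar and Price~\cite{KP19} in the following stronger form.

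\begin{theorem}[Sparse Case]\label{thm:sparse}
\sparsestatement
\end{theorem}

Their theorem for signals without sparsity comes out of the same lemma.

\begin{theorem}[Dense Case]\label{thm:dense}
Fix $\eps>0$ and $0\le\eta\le\eta_0-\eps$, and suppose that $m\ge50n/\eps^2$. With probability at least $1-e^{-\eps^2m/32}$ over $X$, for all $w^*$, all $\eta m$-sparse $\zeta$ and all $d$, every minimizer $\wh w$ of $\norm{y-Xw}_1$ over $\R^n$ obeys
\[
\norm{\wh w-w^*}_2\le\frac{2\norm{d}_1}{\eps m}.
\]
\end{theorem}

\paragraph*{Comparison with the original statement.}
Theorem~1.1 of~\cite{KP19} assumes $\alpha\ge2/\eps$ and $m>C\frac{\alpha^2}{\eps^2}k\log\frac{en}{\alpha^2\eps k}$. It asserts, with probability $1-e^{-\Omega(\eps^2m)}$, an error of
\[
O\left(\frac1{\eps-1/\alpha}\cdot\frac{\norm d_1}{m}+\frac{\lambda-\norm{w^*}_1}{\alpha\sqrt k}\right).
\]
As usual, the logarithm is read as being at least $1$; otherwise the hypothesis would allow $m=1$ for large $\alpha$. Since $\eps\le\eta_0<1/4$, these assumptions with $C=50$ imply ours, and since $1/\eps\le1/(\eps-1/\alpha)$, our conclusion implies theirs. Theorem~\ref{thm:sparse} also allows $\alpha=4$. Thus $O(\eps^{-2}k\log\frac{en}k)$ measurements suffice, whereas $\alpha\ge2/\eps$ forces a factor $\eps^{-4}$.

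\paragraph*{Robustness threshold $\eta_0$.}
Above $\eta_0$ the estimator can be made to fail~\cite{DMT07,KP19}, so the range of $\eta$ cannot be extended. We do not reprove this.

\subsection{Proof outline}

Let $T$ be the set of corrupted rows. As in~\cite{DMT07,KP19}, the triangle inequality reduces the theorem to a lower bound on the \emph{margin}
\[
\norm{(Xv)_{\overline T}}_1-\norm{(Xv)_T}_1
\]
in the direction $v$ of the error. The worst $T$ consists of the largest entries of $Xv$, and so changes with $v$. The original proof follows these entries by estimating empirical quantiles for a fixed $v$. It then passes to all sparse $v$ with a net, and to nearly sparse $v$ with a shelling argument.

We never identify the worst $T$. Normalize $\norm v_2=1$, let $t=\sqrt{2\log2}$, and imagine that the adversary may corrupt any row for a fee of $2t$. A row with value $u$ then contributes $|u|$ if it is left alone and $2t-|u|$ if it is corrupted. In either case it contributes at least
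\[
\psi(u)=\min(|u|,\,2t-|u|).
\]
The fees total at most $2t\eta m$, so for every admissible $T$ the margin is at least
\[
\sum_{i=1}^m\psi\big((Xv)_i\big)-2t\eta m .
\]
The Gaussian mean of $\psi$ is exactly $2t\eta_0$. This lower bound therefore has expectation $2t(\eta_0-\eta)m$, and nothing has been lost in the threshold.

What remains is a sum of independent terms with $\psi$ Lipschitz. Symmetrization and contraction replace $\psi$ by the identity, after which the $m$ rows add up to a single Gaussian vector. We carry out this step over the whole unit sphere, with a penalty proportional to $\norm v_1$. The resulting inequality holds for every $v\in\R^n$ and applies directly to $\wh w-w^*$.

\subsection{Related Work}

\paragraph*{The threshold and its extensions.}
Dwork, McSherry and Talwar~\cite{DMT07} discovered $\eta_0$ in the dense case, and Karmalkar and Price~\cite{KP19} obtained the sparse theorem. The reduction in Section~\ref{sec:main} is taken from~\cite{KP19}; what we replace is the probabilistic part of their proof. In the arXiv version of that proof, inequality~(6) carries a factor of order $1/\eps$ on the term $\lambda-\norm{w^*}_1$. Our argument gives this term without the factor, as their theorem states it.

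Later work extends the result to low-rank matrices~\cite{XLL22} and, building on the method of~\cite{KP19}, to $\lambda<\norm{w^*}_1$~\cite{ZS26}. Huang, Li and Xu~\cite{HLX23} find the analogous thresholds for phase retrieval. They use an inequality of Dvoretzky--Kiefer--Wolfowitz type, and their sample size also grows as the inverse fourth power of the gap.

\paragraph*{Uniform bounds for Gaussian marginals.}
The closest precedent for Lemma~\ref{lem:deviation} is the bound of Plan and Vershynin~\cite{PV14} on $\norm{Xv}_1$, proved by symmetrization, contraction and Gaussian concentration. Bounds of this kind are common in the analysis of L1 regression; see~\cite[Lemma~6.1]{DGKPX26} for a recent example. Bartl and Mendelson~\cite{BM23,BM26} control the entire empirical distribution of $Xv$ uniformly in $v$. We need much less, namely a one-sided bound for a single test function.

\paragraph*{Sources of the ingredients.}
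The individual tools are known. The fee argument is the easy direction of the variational formula for conditional value-at-risk~\cite{RU00}. Symmetrization is classical, and Lemma~\ref{lem:contraction} is the exponential case of the Ledoux--Talagrand contraction principle~\cite[Theorem~4.12]{LT91}. Lower bounds that hold for all $v$ with an $\ell_1$ correction appear in~\cite{RWY10}, and keeping a penalty inside the supremum is the device behind offset Rademacher complexity~\cite{LRS15}. The soft-thresholding estimate comes from Gaussian width calculations~\cite{Sto09,CRPW12}. Our contribution is the observation that, through $\psi$, these tools give the sharp threshold directly. Everything we use is proved below.

\section{Definitions and notation}

We write $x_1,\dots,x_m$ for the rows of $X$, and $a_+=\max(a,0)$. Logarithms are natural. The vector $v_T$ agrees with $v$ on $T$ and vanishes on the complement $\overline T$. With $z\sim N(0,1)$, set
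\[
t=\sqrt{2\log2}>1,\qquad \eta_0=\Pr(|z|>t),\qquad \psi(u)=\min(|u|,\,2t-|u|).
\]
The function $\psi$ is $1$-Lipschitz, and $\psi(0)=0$.

\section{Robustness of Gaussian matrices}

We use two one-dimensional integrals and one deterministic inequality. Their proofs, a few lines each, are in Appendices~\ref{app:facts} and~\ref{app:contraction}.

\begin{fact}\label{fact:normal}
For $z\sim N(0,1)$ and $\tau\ge0$,
\[
\textup{(a)}\quad\E\psi(z)=2t\eta_0,\qquad\qquad
\textup{(b)}\quad\E e^{(|z|-\tau)_+^2/4}\le1+\sqrt2\,e^{-\tau^2/2}.
\]
\end{fact}

\begin{lemma}[Contraction Argument]\label{lem:contraction}
Let $A>0$ and $\ell$ be bounded real functions on a nonempty set, let $c>0$, and let $\sigma$ be a uniformly random sign. Then
\[
\E\sup_vA(v)\,e^{c\sigma\psi(\ell(v))}\le\E\sup_vA(v)\,e^{c\sigma\ell(v)} .
\]
\end{lemma}

The next lemma is the only probabilistic estimate about $X$ that we need.

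\begin{lemma}\label{lem:deviation}
Let $\theta>0$ and $\tau\ge0$. Except with probability at most $\exp(\sqrt2\,ne^{-\tau^2/2}-\theta^2)$, every unit vector $v\in\R^n$ satisfies
\begin{equation}\label{eq:deviation}
\sum_{i=1}^m\psi(\ip{x_i}v)\ge2t\eta_0m-2\sqrt m\,\big(2\theta+\tau\norm v_1\big).
\end{equation}
\end{lemma}

\begin{proof}
For a continuous function $f$ on the unit sphere, let
\[
F(f)=\sup_{\norm v_2=1}\exp\left(\frac{\theta f(v)}{\sqrt m}-\theta\tau\norm v_1\right).
\]
As a supremum of convex functions of $f$, the map $F$ is convex. Put $\ell_i(v)=\ip{x_i}v$ and $\psi_i=\psi\circ\ell_i$, and define $\tilde\psi_i$ in the same way from an independent copy $\tilde X$ of $X$. Let $\sigma_1,\dots,\sigma_m$ be uniform signs, independent of each other and of both matrices. By Fact~\ref{fact:normal}(a), $\E\tilde\psi_i(v)=2t\eta_0$ for each unit $v$. Hence $Z=F\big(\frac12\sum_i(2t\eta_0-\psi_i)\big)$ satisfies
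\begin{align*}
\E Z&\le\E F\Big(\tfrac12\sum\nolimits_i(\tilde\psi_i-\psi_i)\Big)&&\text{(Jensen's inequality)}\\
&=\E F\Big(\tfrac12\sum\nolimits_i\sigma_i(\tilde\psi_i-\psi_i)\Big)&&\text{(swap $x_i$ and $\tilde x_i$ when $\sigma_i=-1$)}\\
&\le\E F\Big(\sum\nolimits_i\sigma_i\psi_i\Big)&&\text{(convexity)}\\
&\le\E F\Big(\sum\nolimits_i\sigma_i\ell_i\Big)&&\text{(Lemma~\ref{lem:contraction}).}
\end{align*}
The third line uses that $\sum_i\sigma_i\tilde\psi_i$ and $-\sum_i\sigma_i\psi_i$ are each distributed as $\sum_i\sigma_i\psi_i$. In the fourth we replace $\psi_i$ by $\ell_i$ one index at a time. For index $i$, we condition on $X$ and the other signs, take $c=\theta/\sqrt m$, and collect all factors not involving $\sigma_i$ into $A(v)$.

Now $\sum_i\sigma_i\ell_i(v)=\sqrt m\,\ip gv$, where $g=m^{-1/2}\sum_i\sigma_ix_i\sim N(0,I_n)$. For a unit vector $v$, the inequality $ab\le a^2+b^2/4$ gives
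\[
\theta\ip gv-\theta\tau\norm v_1\le\sum_{j=1}^n\theta|v_j|\,(|g_j|-\tau)_+\le\theta^2+\frac14\sum_{j=1}^n(|g_j|-\tau)_+^2 .
\]
The $g_j$ are independent, so Fact~\ref{fact:normal}(b) yields $\E Z\le\exp(\theta^2+\sqrt2\,ne^{-\tau^2/2})$. If~\eqref{eq:deviation} fails for some unit $v$, then $Z>e^{2\theta^2}$. Markov's inequality finishes the proof.
\end{proof}

Choosing $\theta$ and $\tau$ gives the bound on the margin.

\begin{lemma}[Main Lemma]\label{lem:main}
Let $\eps>0$, $0\le\eta\le\eta_0-\eps$, $0<s\le n$ and $m\ge\frac{50}{\eps^2}s\log\frac{en}s$. With probability at least $1-e^{-\eps^2m/32}$, every $v\in\R^n$ and every set $T$ of at most $\eta m$ rows satisfy
\[
\norm{(Xv)_{\overline T}}_1-\norm{(Xv)_T}_1\ge\eps m\left(\norm v_2-\frac{\norm v_1}{\sqrt s}\right).
\]
When $s=n$, the term $\norm v_1/\sqrt s$ can be omitted.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:deviation} with $\theta=\eps\sqrt m/4$ and $\tau=\sqrt{2\log(n/s)}$. Since $s\le\eps^2m/50$, the failure probability is at most $\exp(\sqrt2\,s-\eps^2m/16)\le e^{-\eps^2m/32}$.

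By homogeneity we may take $\norm v_2=1$. Use $|u|\ge\psi(u)$ on the rows outside $T$ and $-|u|\ge\psi(u)-2t$ on the rows in $T$, and then~\eqref{eq:deviation}:
\[
\norm{(Xv)_{\overline T}}_1-\norm{(Xv)_T}_1
\ge\sum_{i=1}^m\psi(\ip{x_i}v)-2t\eta m
\ge2t(\eta_0-\eta)m-\eps m-2\tau\sqrt m\,\norm v_1 .
\]
Here $2t(\eta_0-\eta)\ge2\eps$. Also $2\tau\sqrt m\le\eps m/\sqrt s$, because $8s\log(n/s)\le\eps^2m$. Finally, $\tau=0$ when $s=n$.
\end{proof}

\section{Proof of main theorem}\label{sec:main}

\begin{sparseagain}[Sparse Case]
\sparsestatement
\end{sparseagain}

\begin{proof}
Assume the event of Lemma~\ref{lem:main}. Put $h=\wh w-w^*$, and let $S$ and $T$ be the supports of $w^*$ and $\zeta$. Since $w^*$ is feasible, $\norm{\zeta+d-Xh}_1\le\norm{\zeta+d}_1$. By the triangle inequality,
\begin{equation}\label{eq:optimal}
2\norm d_1\ge\norm{\zeta-Xh}_1-\norm\zeta_1\ge\norm{(Xh)_{\overline T}}_1-\norm{(Xh)_T}_1 .
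\end{equation}
Since $\wh w$ is feasible, the same splitting along $S$ gives
\[
\lambda-\norm{w^*}_1\ge\norm{w^*+h}_1-\norm{w^*}_1\ge\norm{h_{\overline S}}_1-\norm{h_S}_1\ge\norm h_1-2\sqrt k\,\norm h_2 .
\]
Apply Lemma~\ref{lem:main} to the right side of~\eqref{eq:optimal}. Whether $s=\alpha^2k$ or $s=n$, we obtain
\[
\norm h_2\le\frac{2\norm d_1}{\eps m}+\frac{\norm h_1}{\alpha\sqrt k}
\le\frac{2\norm d_1}{\eps m}+\frac{\lambda-\norm{w^*}_1}{\alpha\sqrt k}+\frac2\alpha\norm h_2 .
\]
As $2/\alpha\le1/2$, rearranging proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
Inequality~\eqref{eq:optimal} holds for the unconstrained minimizer as well. By Lemma~\ref{lem:main} with $s=n$, its right side is at least $\eps m\norm h_2$.
\end{proof}

\section*{Appendix}
\appendix

\section{Facts about $N(0,1)$}\label{app:facts}

\begin{proof}[Proof of Fact~\ref{fact:normal}]
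(a) We have $\psi(z)=|z|-2|z|\mathbf 1_{|z|>t}+2t\mathbf 1_{|z|>t}$. The first two terms cancel in expectation, because $\E|z|\mathbf 1_{|z|>t}=\sqrt{2/\pi}\,e^{-t^2/2}=\frac12\E|z|$. The third has mean $2t\eta_0$.

(b) The event $|z|\le\tau$ contributes at most $1$. Its complement contributes
\[
\sqrt{\frac2\pi}\int_0^\infty e^{u^2/4-(u+\tau)^2/2}\,du
\le\sqrt{\frac2\pi}\,e^{-\tau^2/2}\int_0^\infty e^{-u^2/4}\,du=\sqrt2\,e^{-\tau^2/2}.\qedhere
\]
\end{proof}

\section{Contraction argument}\label{app:contraction}

\begin{proof}[Proof of Lemma~\ref{lem:contraction}]
Let $P=\sup_vA(v)e^{c\ell(v)}$, $Q=\sup_vA(v)e^{-c\ell(v)}$ and $M=\max(P,Q)$. For arbitrary $v,v'$ put $p=A(v)e^{c\psi(\ell(v))}$ and $q=A(v')e^{-c\psi(\ell(v'))}$. It suffices to show $p+q\le P+Q$.

Since $|\psi(u)|\le|u|$, we have $p,q\le M$. Since $\psi$ is $1$-Lipschitz, $pq\le A(v)A(v')e^{c|\ell(v)-\ell(v')|}\le PQ$. Expanding $(M-p)(M-q)\ge0$ now gives
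\[
p+q\le M+\frac{pq}M\le M+\frac{PQ}M=P+Q.\qedhere
\]
\end{proof}

\end{document}
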